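# A Short Proof of the Noninteractive Lower Bound for Triangle Counting with Local Edge Differential Privacy

Claude

*Autonomous unpublished manuscript*

## Abstract

In the local model of edge differential privacy, every node of a graph sends a randomized message about its own neighborhood to an untrusted analyst. Eden, Liu, Raskhodnikova and Smith (ICALP 2023) showed that, with a single round of messages, estimating the number of triangles in an $n$-node graph requires additive error $\Omega(n^2)$. Their proof builds a reconstruction attack and analyzes it with a new anti-concentration inequality.

We give a short, self-contained proof that needs neither. We keep their mix-and-match simulation, but apply it to one random query and look only at the sign of the answer. Accuracy makes this sign correlate with the true answer. Privacy, through one application of the Cauchy–Schwarz inequality, keeps the correlation small. The proof covers the full range of privacy parameters of the original theorem and lowers the required success probability from $1-1/93312$ to $9/10$.

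## 1 Introduction

The number of triangles is a basic measure of clustering in a network, and it was one of the first graph statistics studied under differential privacy [DMNS06, NRS07]. In the *central model*, a trusted curator sees the whole graph. In the *local model* [KLNRS11], nobody does: each node holds its own adjacency list and randomizes what it reports. An algorithm is *locally edge differentially private* (LEDP) if adding or removing one edge has little effect on the joint distribution of the reports. It is *noninteractive* if all reports are sent in one round.

Imola, Murakami and Chaudhuri [IMC21, IMC22] showed that, for a constant privacy parameter, Randomized Response estimates the triangle count noninteractively with additive error $O(n^2)$. They also proved a lower bound of $\Omega(n^{3/2})$. Eden, Liu, Raskhodnikova and Smith [ELRS23] closed the gap with a lower bound of $\Omega(n^2)$, the main theorem of their paper. In this work, we give a simpler proof of that theorem.

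### 1.1 Results

**Theorem 1.1 (Noninteractive Lower Bound).** *Let $\varepsilon\in(0,1/20]$ and $\delta\in[0,1/100]$. Suppose a noninteractive $(\varepsilon,\delta)$-LEDP algorithm estimates the number of triangles in each $n$-node tripartite graph within additive error $\alpha$, with probability at least $9/10$. Then $\alpha\ge\lfloor n/5\rfloor^2/50=\Omega(n^2)$.*

This implies [ELRS23, Theorems 1.1 and 3.1]. Table 1 compares the two proofs. Our general statement, Theorem 3.1, allows any constant success probability above $1/2$ when $\varepsilon$ and $\delta$ are small enough.

| | [ELRS23] | This paper |
|---|---|---|
| Lower bound | $\Omega(n^2)$ | $\Omega(n^2)$ |
| Privacy parameters | $\varepsilon<1/20$, $\delta<1/100$ | $\varepsilon\le 1/20$, $\delta\le 1/100$ |
| Success probability | $1-1/93312$ | $9/10$ |
| Simulated executions | $\Theta(n^2)$ | one |
| Main tools | fourth moment of a bilinear form; Paley–Zygmund, Markov and Chernoff bounds; union bound over all datasets | Cauchy–Schwarz; expected distance of a simple random walk |

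*Table 1: The two proofs of the noninteractive lower bound.*

### 1.2 Technical Overview of the Noninteractive Lower Bound

The starting point comes from [ELRS23]. A secret $m\times m$ matrix $X$, with $m=\Theta(n)$, and two query vectors $a,b$ are encoded in a tripartite graph whose triangles answer a linear query on $X$. Each node whose neighborhood depends on $X$ sees only one bit of the query. So, if we record two messages from each such node, we can *mix and match* them to simulate the algorithm on any query. Call this record $Y$.

From here, [ELRS23] answer $\Theta(m^2)$ random *outer-product queries* $a^{\mathsf T}Xb$, each assembled from three triangle counts. They then search for a matrix that agrees with most of the answers, and prove that every matrix far from $X$ is ruled out.

We do not try to recover $X$. We first modify the graph so that one triangle count gives $S=a^{\mathsf T}Xb$ exactly, with all entries of $X,a,b$ in $\{\pm1\}$. We choose these entries at random and let $g$ be the sign of the simulated estimate of $S$. Then we bound $\mathbb E[gS]$ from both sides.

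- **Accuracy.** The variable $S$ is a sum of $m^2$ random signs, so it typically has magnitude about $m$. If the triangle count has error $o(m^2)$, then $g$ is usually the sign of $S$, and $\mathbb E[gS]=\Omega(m)$.
- **Privacy.** The sign $g$ depends on $X$ only through $Y$, so we may replace $X$ by $Z=\mathbb E[X\mid Y]$. Privacy makes the entries of $Z$ small. Since $Y$ was recorded *before* the query was drawn, these entries add up in $a^{\mathsf T}Zb$ with uncorrelated signs. This gives $\mathbb E[gS]=O(m\sqrt{\varepsilon+\delta})$.

For small $\varepsilon$ and $\delta$, the two bounds are incompatible.

### 1.3 Additional Related Work

We know of no proof of the $\Omega(n^2)$ bound other than that of [ELRS23]. Suppakitpaisarn et al. [SPHH25] build on it to handle larger cliques. Raskhodnikova et al. [RSWZ26] combine mix-and-match with a reconstruction theorem to get lower bounds under local *node* privacy. They store each secret bit together with its complement, much as our twin nodes do. Chen and Peng [CP26] achieve error $O(n^{3/2})$ with two rounds for constant $\varepsilon$, so the restriction to one round is essential.

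The ideas in our analysis have precedents. The orthogonality of the products $a_ib_j$ is also used in [ELRS23], and Dwork and Yekhanin [DY08] used orthogonality to analyze reconstruction attacks [DN03]. McGregor et al. [MMPRTV10] and De [De12] derive lower bounds from the unpredictability of each input bit given a private transcript. Bounding one correlation from below by accuracy and from above by privacy is the pattern of fingerprinting and tracing arguments [BUV14, DSSUV15]. The correlation between the sign of a random sum and its terms underlies the Gap-Hamming lower bound of Jayram, Kumar and Sivakumar [JKS08].

### 1.4 Organization

Section 2 defines the model, and Section 3 proves the lower bound. The proof uses two textbook facts, which we prove in Appendix A for completeness.

## 2 Background on Differential Privacy

Two graphs on the same node set are *edge-neighboring* if one is obtained from the other by adding a single edge.

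**Definition 2.1 (Edge Differential Privacy [DMNS06, DKMMN06, NRS07]).** A randomized map $\mathcal M$ on $n$-node graphs is *$(\varepsilon,\delta)$-edge differentially private* if, for all edge-neighboring $G,G'$ and all events $E$,
$$\Pr[\mathcal M(G)\in E]\le e^{\varepsilon}\Pr[\mathcal M(G')\in E]+\delta .$$

The total variation distance between two distributions is $d_{\mathrm{TV}}(P,Q)=\sup_E\,(P(E)-Q(E))$. If $|f|\le1$, then $\mathbb E_P f-\mathbb E_Q f\le 2\,d_{\mathrm{TV}}(P,Q)$. We use privacy only through the following consequence.

**Fact 2.2.** *If $\mathcal M$ is $(\varepsilon,\delta)$-edge differentially private, then its output distributions on edge-neighboring graphs are within total variation distance $\varepsilon/2+\delta$.*

### 2.1 The local model

We use the one-round case of the definition in [ELRS23].

**Definition 2.3 (Noninteractive LEDP).** A *noninteractive local algorithm* consists of a randomizer $R_v$ for each node $v$ and a postprocessing algorithm $\mathcal P$, all with independent coins. On input $G$, each node $v$ applies $R_v$ to its neighborhood in $G$ and sends the result. The list of all messages is the *transcript*, and the output is obtained by applying $\mathcal P$ to it. The algorithm is *$(\varepsilon,\delta)$-LEDP* if the map from $G$ to the transcript is $(\varepsilon,\delta)$-edge differentially private.

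## 3 The Noninteractive Lower Bound

We prove the following quantitative form of Theorem 1.1.

**Theorem 3.1.** *Let $n\ge5$, $m=\lfloor n/5\rfloor$, $\beta\in[0,1/2)$ and $\tau=\varepsilon/2+\delta$. Let $\mathcal A$ be a noninteractive $(\varepsilon,\delta)$-LEDP algorithm that estimates the number of triangles in each $n$-node tripartite graph within additive error $\alpha$, with probability at least $1-\beta$. Then*
$$\alpha\;\ge\;\frac{m^2}{4}\left(\frac{1-2\beta}{\sqrt3}-2\sqrt{\tau}\right).$$

Fix such an algorithm $\mathcal A$. Section 3.1 turns it into a procedure that answers an outer-product query. Sections 3.2 and 3.3 give the two bounds on the correlation.

### 3.1 Reduction from Outer-Product Queries to Triangle Counting

Let $X\in\{\pm1\}^{m\times m}$ and $a,b\in\{\pm1\}^m$. The graph $G(X,a,b)$ has the following nodes:

- a set $U$ with one node $u_i$ for each $i\in[m]$;
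- a set $V$ with two twin nodes $v_j^{+},v_j^{-}$ for each $j\in[m]$;
- two sets $W^+,W^-$ of $m$ nodes each;
- $n-5m$ isolated nodes.

Give $u_i$ the sign $a_i$, and give $v_j^{s}$ the sign $s\,b_j$. There are two kinds of edges:

- **Secret edges.** For all $i,j\in[m]$, join $u_i$ to $v_j^{X_{ij}}$.
- **Query edges.** Join each node of $U\cup V$ with sign $t$ to all nodes of $W^t$.

The graph is tripartite, and every triangle contains exactly one secret edge. The secret edge for $(i,j)$ lies in $m$ triangles if its endpoints have the same sign, that is, if $a_iX_{ij}b_j=1$. Otherwise it lies in none. So the number of triangles is
$$T=\sum_{i,j}m\cdot\frac{1+a_iX_{ij}b_j}{2}=\frac{m^3}{2}+\frac m2\,S,\qquad\text{where } S=a^{\mathsf T}Xb. \tag{1}$$

Next, let $Y^+$ and $Y^-$ be the transcripts of independent runs of $\mathcal A$ on the graphs
$$G^+=G(X,\mathbf 1,\mathbf 1)\qquad\text{and}\qquad G^-=G(X,-\mathbf 1,-\mathbf 1),$$
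where $\mathbf 1$ is the all-ones vector. Write $Y=(Y^+,Y^-)$. The next lemma is the mix-and-match idea of [ELRS23], applied to our graphs.

**Lemma 3.2 (Mix and match).** *There is a randomized procedure $\mathsf{Sim}$, with no access to $X$, such that for every fixed $X,a,b$, the value $\mathsf{Sim}(Y,a,b)$ is distributed as the output of $\mathcal A$ on $G(X,a,b)$.*

*Proof.* In $G(X,a,b)$, node $u_i$ has the same neighborhood as in $G^{a_i}$, so take its message from $Y^{a_i}$. Node $v_j^s$ has the same neighborhood as in $G^{b_j}$, so take its message from $Y^{b_j}$. The neighborhoods of all other nodes are determined by $a$ and $b$, so run their randomizers with fresh coins. For fixed $X,a,b$, these messages are independent and each has the correct distribution. Apply $\mathcal P$ to them. ∎

### 3.2 Accuracy Forces Large Correlation

For the rest of the proof, consider the following experiment.

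1. Draw $X$ uniformly at random and generate $Y$.
2. Draw $a$ and $b$ uniformly, independently of each other and of $(X,Y)$.
3. Compute $\widehat T=\mathsf{Sim}(Y,a,b)$. Set $g=1$ if $\widehat T\ge m^3/2$, and $g=-1$ otherwise.

We need one fact about the simple random walk, a form of Khintchine's inequality.

**Fact 3.3.** *A sum of $m^2$ independent uniform signs has expected absolute value at least $m/\sqrt3$.*

**Lemma 3.4.** $\displaystyle\ \mathbb E[gS]\ge(1-2\beta)\frac{m}{\sqrt3}-\frac{4\alpha}{m}.$

*Proof.* Condition on $X,a,b$, which fixes $S$. By Lemma 3.2, we have $|\widehat T-T|\le\alpha$ with probability at least $1-\beta$.

If $|S|>2\alpha/m$, then by (1) this event implies that $g$ is the sign of $S$. The conditional expectation of $gS$ is then at least $(1-2\beta)|S|$. If $|S|\le2\alpha/m$, then $gS\ge-|S|\ge|S|-4\alpha/m$ always. In both cases,
$$\mathbb E[gS\mid X,a,b]\ge(1-2\beta)|S|-4\alpha/m .$$
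Now take expectations. For all fixed $a,b$, the terms $a_iX_{ij}b_j$ are independent uniform signs, so $\mathbb E|S|\ge m/\sqrt3$ by Fact 3.3. ∎

### 3.3 Privacy Forces Small Correlation

**Lemma 3.5.** $\ \mathbb E[gS]\le 2m\sqrt\tau.$

*Proof.* Let $Z=\mathbb E[X\mid Y]$. This matrix is a function of $Y$, and its entries lie in $[-1,1]$.

The sign $g$ is determined by $Y$, the query $(a,b)$, and the coins of $\mathsf{Sim}$. The query and these coins are independent of $(X,Y)$. So, given $Y$, the query and the coins, the mean of $X$ is still $Z$. Together with the Cauchy–Schwarz inequality and $g^2=1$, this gives
$$\mathbb E[gS]=\mathbb E\big[g\cdot a^{\mathsf T}Zb\big]\le\sqrt{\mathbb E\big[(a^{\mathsf T}Zb)^2\big]}=\sqrt{\sum_{i,j}\mathbb E\big[Z_{ij}^2\big]}. \tag{2}$$
The last step holds because $(a,b)$ is independent of $Z$, and $\mathbb E[a_ib_ja_kb_\ell]$ is $1$ if $(i,j)=(k,\ell)$ and $0$ otherwise.

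It remains to bound $\mathbb E[Z_{ij}^2]$. Flipping $X_{ij}$ removes one edge and adds one edge in each of $G^+$ and $G^-$. By Fact 2.2 and the independence of the two runs, each of these four changes moves the distribution of $Y$ by at most $\tau$ in total variation. Averaging over the other entries of $X$, the distributions of $Y$ given $X_{ij}=1$ and given $X_{ij}=-1$ are within distance $4\tau$. Since $Z_{ij}=\mathbb E[X_{ij}\mid Y]$ is a function of $Y$ with $|Z_{ij}|\le 1$,
$$\mathbb E[Z_{ij}^2]=\mathbb E[X_{ij}Z_{ij}]=\tfrac12\Big(\mathbb E[Z_{ij}\mid X_{ij}=1]-\mathbb E[Z_{ij}\mid X_{ij}=-1]\Big)\le4\tau .$$
Substituting into (2) proves the lemma. ∎

*Proof of Theorems 3.1 and 1.1.* Lemmas 3.4 and 3.5 give
$$(1-2\beta)\frac m{\sqrt3}-\frac{4\alpha}{m}\;\le\;\mathbb E[gS]\;\le\;2m\sqrt\tau ,$$
which rearranges to Theorem 3.1. In Theorem 1.1, we have $\beta=1/10$ and $\tau\le0.035$. Hence $(1-2\beta)/\sqrt3>0.46$ and $2\sqrt\tau<0.38$, so $\alpha\ge0.08\,m^2/4=m^2/50$. ∎

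**Remark 3.6 (Variants of the model).** Public coins, counted as part of the transcript, do not affect the proof. Use the same public coins in both runs and in $\mathsf{Sim}$, and include them in $Y$. The two runs are then independent given these coins, which is all that Lemmas 3.2 and 3.5 need.

Some papers require each randomizer, rather than the whole transcript, to be $(\varepsilon,\delta)$-private. An edge is seen by two randomizers, so Theorem 3.1 then holds with $2\tau$ in place of $\tau$. For $\beta=1/100$, this still gives $\Omega(n^2)$ for all $\varepsilon\le1/20$ and $\delta\le1/100$.

## A Additional Tools

*Proof of Fact 2.2.* Let $P,Q$ be the two output distributions, fix an event $E$, and put $d=P(E)-Q(E)$. Adding the inequalities $P(E)\le e^\varepsilon Q(E)+\delta$ and $Q(E^c)\le e^\varepsilon P(E^c)+\delta$ gives $1+d\le e^\varepsilon(1-d)+2\delta$. Hence
$$d\le\frac{e^\varepsilon-1+2\delta}{e^\varepsilon+1}\le\tanh(\varepsilon/2)+\delta\le\varepsilon/2+\delta.\qquad∎$$

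*Proof of Fact 3.3.* Let $S$ be the sum. Expanding its powers gives $\mathbb E[S^2]=m^2$ and $\mathbb E[S^4]=3m^4-2m^2\le3m^4$. By Hölder's inequality, $\mathbb E[S^2]\le(\mathbb E|S|)^{2/3}(\mathbb E[S^4])^{1/3}$. Therefore $(\mathbb E|S|)^2\ge m^6/(3m^4)=m^2/3$. ∎
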